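\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\com}{{\scriptscriptstyle\bullet}}
\newcommand{\Ot}{\Omega_{\rm tot}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Cohomology of automorphism $2$-groups by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
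\maketitle

\begin{abstract}
We compute the real cohomology of the Lie $2$-group $[G\to\Aut(G)]$ of a
compact Lie group $G$ directly in the de Rham complex of its nerve. As an
algebra, it is the cohomology of $\Out(G)$ with coefficients in an exterior
algebra. This gives an elementary proof of the main theorem of Ginot and Xu,
in a corrected form, and shows that the spectral sequences in it degenerate.
The correction is necessary: the groups $GL(n,\Z)$ and $SL(n,\Z)$ of the
original statement must be replaced by the images of $\Aut(G)$ and
$\Aut^+(G)$ in $GL(n,\Z)$, as two counterexamples show.
\end{abstract}

\section{Introduction}

Let $G$ be a compact Lie group with Lie algebra $\g$. Conjugation defines a
crossed module $G\to\Aut(G)$, hence a Lie $2$-group $[G\to\Aut(G)]$, whose
cohomology classes are the universal characteristic classes of
$G$-gerbes~\cite{GS}. The subject of this note is the main theorem of Ginot
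and Xu~\cite[Theorem~7.2]{GX}. Write $n=\dim(\g^*)^\g$, and let $\Aut^+(G)$
consist of the automorphisms which preserve the orientation of $G$. That
theorem asserts the existence of spectral sequences of algebras
\begin{align}
H^p\big(SL(n,\Z),S((\g^*)^\g[3])^q\big)
 &\Longrightarrow H^{p+q}([G\to\Aut^+(G)]),\label{eq:SL}\\
H^p\big(GL(n,\Z),S((\g^*)^\g[3])^q\big)
 &\Longrightarrow H^{p+q}([G\to\Aut(G)]),\label{eq:GL}
\end{align}
concentrated in bidegrees $(p,3k)$. It adds that the column $p=0$ consists of
a copy of $\R$ for $q=0,3n$ in the first case, and for $q=0$ in the second.

In this generality the assertion is false, even for connected $G$. An
automorphism can preserve the orientation of $G$ and reverse that of its
center, and an automorphism of the central torus need not extend to $G$. For
the first reason~\eqref{eq:SL} fails for $U(3)$ (Example~\ref{ex:U3}). For
the second, both sequences fail for a group with $n=2$
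(Example~\ref{ex:level3}).

What we prove, in Theorem~\ref{th:main}, is the statement with $SL(n,\Z)$ and
$GL(n,\Z)$ replaced by the groups which actually act. It applies to every
compact Lie group, and it is the original statement when $G$ is connected and
these groups are $SL(n,\Z)$ and $GL(n,\Z)$. We also find that the spectral
sequences degenerate, and that each abutment is isomorphic to the $E_2$-term
as an algebra.

The only earlier argument we know is that of~\cite{GX}. It uses fibrations of
Lie $2$-groups, Anderson's theorem on their realizations, homotopy invariance
under equivalences of $2$-groups, the Leray--Serre spectral sequence, and the
cohomology of $K(\Z,3)$ and of $K(F,2)$ for finite $F$. None of these is
needed here. Let $T$ be the central torus of $G$, let $Y$ be the nerve of
$[T\to1]$, and let $\tN$ be the $\Out(G)$-covering of the nerve of
$[G\to\Aut(G)]$. We write down three maps
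\[
Y\longrightarrow D\times Y\longrightarrow\tN\longrightarrow Y,
\]
where $D$ is contractible, the middle map is a finite covering in each degree,
and the composite is $t\mapsto t^r$. Averaging over the covering shows that
$\tN$ and $Y$ have the same cohomology (Section~\ref{sec:discrete}). Since $Y$
is a torus in each degree, its cohomology is a matter of linear algebra
(Section~\ref{sec:torus}).

The tools are classical. Computing the forms on a nerve through tensor powers
of a cosimplicial vector space is an idea of Bott~\cite{Bott}, based on Dold
and Puppe~\cite{DP}. The truncation in Section~\ref{sec:torus} is the usual
proof that purity implies formality (see~\cite{EH}), and the descent from a
covering is that of Cartan and Leray. The cohomology of $[T\to1]$ was
computed in~\cite[Section~4]{GX}. An analogous isomorphism of algebras, also
involving congruence subgroups, was obtained by Berglund and
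Zeman~\cite[Corollary~1.4]{BZ} for the classifying spaces of
self-equivalences of simply connected finite complexes.

\medskip
\noindent{\bf Notations:} Coefficients are real. For a vector space $V$, the
free graded commutative algebra on $V$ placed in degree $3$ is $S(V[3])$. Its
component $S(V[3])^q$ is $\Lambda^kV$ if $q=3k$, and $0$ if $3\nmid q$.
Theorem numbers in~\cite{GX} refer to the arXiv version.

\section{Crossed modules and their cohomology}

A crossed module consists of a morphism of Lie groups $i:G\to H$ and a right
action of $H$ on $G$ by automorphisms, such that $i(g^h)=h^{-1}i(g)h$ and
$x^{i(y)}=y^{-1}xy$. The subgroup $\Ker(i)$ is central, and the cokernel
$H/i(G)$ acts on it.

The nerve of $[G\to H]$ is the following simplicial manifold $N$. A point of
$N_p$ is a family of elements $h_{jk}\in H$ and $g_{jkl}\in G$, for
$0\le j\le k\le l\le p$, which equal $1$ when two indices coincide and satisfy
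\begin{equation}\label{eq:nerve}
h_{jl}=h_{jk}\,h_{kl}\,i(g_{jkl}),\qquad
g_{jkl}^{\,h_{lm}}\,g_{jlm}=g_{klm}\,g_{jkm}.
\end{equation}
Here and below, faces and degeneracies omit and repeat indices.

For a simplicial manifold $X$, let $\Ot(X)$ be the total complex of the
double complex of forms $\Omega^k(X_p)$. It is a dg algebra under the cup
product, and we write $H^\com(X)$ for its cohomology. By definition,
$H^\com([G\to H])=H^\com(N)$.

We use three standard facts of homological algebra (see~\cite{Wei}).
\begin{enumerate}
\item[(A)] A morphism of first quadrant double complexes which is a
quasi-isomorphism on every row, or on every column, is a quasi-isomorphism of
total complexes.
\item[(B)] Simplicially homotopic smooth maps induce the same map on
$H^\com$. The chain homotopy is the usual prism operator.
\item[(C)] (Eilenberg--Zilber) For a cosimplicial vector space $V$, the cup
product $H^\com(V)^{\otimes k}\to H^\com(V^{\otimes k})$ is an isomorphism,
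where $V^{\otimes k}$ is formed degree by degree. It commutes with
permutations of the factors, with the Koszul sign rule on the left.
\end{enumerate}

\section{Cohomology of $[T\to1]$}\label{sec:torus}

Let $T$ be a torus with Lie algebra $\ft$, and let $Y$ be the nerve of
$[T\to1]$. Then $Y_p$ is the group of families $t_{jkl}\in T$ such that
\begin{equation}\label{eq:cocycle}
t_{jkl}\,t_{jlm}=t_{klm}\,t_{jkm}.
\end{equation}
It is a torus with coordinates $t_{0kl}$, $0<k<l\le p$, the other entries
being $t_{klm}=t_{0kl}\,t_{0lm}\,t_{0km}^{-1}$.

\begin{proposition}\label{pr:torus}
There are $\Aut(T)$-equivariant quasi-isomorphisms of dg algebras
\[
S(\ft^*[3])\longleftarrow M\longrightarrow\Ot(Y),
\]
where $S(\ft^*[3])$ has zero differential. For $r\ge1$, the map $t\mapsto t^r$
induces an automorphism of $H^\com(Y)$.
\end{proposition}

\begin{proof}
Put $V^p=\Lie(Y_p)^*$. The invariant forms on a torus are closed and map
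isomorphically onto its cohomology. By (A), the inclusion of the dg
subalgebra $W=\bigoplus_{k,p}\Lambda^kV^p$ in $\Ot(Y)$ is therefore a
quasi-isomorphism. The map $t\mapsto t^r$ multiplies $\Lambda^kV^p$ by $r^k$,
which proves the last assertion.

The normalized complex $\bigcap_{j\ge1}\Ker(d_j)$ of $\Lie(Y)$ is $\ft$,
placed in degree~$2$. Indeed $Y_0=Y_1=1$ and $Y_2=T$, while for $p\ge3$ every
triangle $0kl$ omits some vertex $j\ge1$. So $H^\com(V)$ is $\ft^*$, placed in
degree $2$. By (C), $H^\com(V^{\otimes k})$ is $(\ft^*)^{\otimes k}$, placed
in degree $2k$, and permutations act on it without signs. Antisymmetrizing, we
find that the cup product identifies $H^\com(\Lambda^kV)$ with
$\Lambda^k\ft^*$, placed in degree $p=2k$. Its total degree is $3k$, and thus
$H^\com(W)=S(\ft^*[3])$.

Let $M\subset W$ be the sum of the spaces $\Lambda^kV^p$ with $p<2k$ and of
the spaces of cocycles in $\Lambda^kV^{2k}$. Since $k$ and $p$ both add under
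products, $M$ is a dg subalgebra. Send the summands with $p<2k$ to zero, and
each cocycle with $p=2k$ to its class. This morphism $M\to S(\ft^*[3])$ and
the inclusion $M\subset W$ are quasi-isomorphisms of dg algebras, and both
are natural in $T$.
\end{proof}

\section{The case of a discrete cokernel}\label{sec:discrete}

In this section $i:G\to H$ is a crossed module with $G$ compact and $i(G)$
open in $H$. We put $C=H/i(G)$ and $Z=\Ker(i)$, and let $T$ be the identity
component of $Z$. We make one assumption, which Lemma~\ref{lm:tau} will verify
for automorphism $2$-groups.
\begin{enumerate}
\item[$(*)$] There are an $H$-equivariant morphism $\tau:G\to T$ and an
integer $r\ge1$ such that $\tau(t)=t^r$ for all $t\in T$.
\end{enumerate}
Put $K=\Ker(\tau)$ and $F=K\cap Z$. Since $\tau(T)=T$, we have $G=KT$ and
$Z=FT$. The group $F$ is finite, because $K\cap T$ and $Z/T$ are. Hence
$i:K\to i(G)$ is a finite covering with kernel $F$.

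Let $\tN_p$ be the set of points $(h_{jk},g_{jkl})$ of $N_p$ together with
labels $c_0,\dots,c_p\in C$ such that $c_k=c_j\bar h_{jk}$, where the bar
denotes the class in~$C$. The labels are determined by $c_0$, so
$\tN_p\cong C\times N_p$. The group $C$ acts on $\tN$ by multiplying all
labels on the left, with quotient $N$. By~\eqref{eq:nerve}, the elements
\[
t_{jkl}=\tau(g_{jkl})^{c_l^{-1}}
\]
satisfy~\eqref{eq:cocycle}. They define a simplicial map $\phi:\tN\to Y$,
which is $C$-equivariant for the action $c\cdot t=t^{c^{-1}}$ on $T$.

\begin{proposition}\label{pr:phi}
The map $\phi^*:H^\com(Y)\to H^\com(\tN)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $D_p$ be the Lie group of all families $c_j\in C$, $x_{jk}\in K$
($0\le j\le k\le p$) with $x_{jj}=1$, subject to no other relation. Choose a
set-theoretic section $s:C\to H$ with $s(1)=1$, and write $s_j=s(c_j)$.
Define a simplicial map $\pi:D\times Y\to\tN$ by keeping the labels $c_j$ and
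setting
\begin{equation}\label{eq:pi}
h_{jk}=s_j^{-1}\,i(x_{jk})\,s_k,\qquad
g_{jkl}=\big(x_{kl}^{-1}\,x_{jk}^{-1}\,x_{jl}\,t_{jkl}\big)^{s_l}.
\end{equation}
To see that $\pi$ lands in $\tN$, allow the $t_{jkl}$ in~\eqref{eq:pi} to be
arbitrary elements of $G$. The first relation~\eqref{eq:nerve} then says
exactly that $t_{jkl}\in Z$. Given this, the two sides of the second are
$(y\,t_{jkl}t_{jlm})^{s_m}$ and $(y\,t_{klm}t_{jkm})^{s_m}$, where
$y=(x_{jk}x_{kl}x_{lm})^{-1}x_{jm}$. So the second relation is
exactly~\eqref{eq:cocycle}.

Let $\iota(t)=(1,t)$. The composite
\[
Y\xrightarrow{\ \iota\ }D\times Y\xrightarrow{\ \pi\ }\tN
\xrightarrow{\ \phi\ }Y
\]
is $t\mapsto t^r$, so $\iota^*\pi^*\phi^*$ is bijective in cohomology. It
therefore suffices to show that $\iota^*$ and $\pi^*$ are injective in
cohomology.

\smallskip
\emph{The map $\iota^*$.} For a monotone map
$\epsilon:\{0,\dots,p\}\to\{0,1\}$, replace $c_k$ and $x_{jk}$ by $1$ whenever
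$\epsilon(k)=1$. This is a simplicial homotopy contracting $D$ to its unit.
By (B), $\iota^*$ is an isomorphism.

\smallskip
\emph{The map $\pi^*$.} Given a point of $\tN_p$, the elements
$s_jh_{jk}s_k^{-1}$ lie in $i(G)=i(K)$. We can thus solve the first
equation~\eqref{eq:pi} for $x_{jk}\in K$, and then the second for $t_{jkl}$.
As we saw, $t$ is $Z$-valued and satisfies~\eqref{eq:cocycle}. The other
solutions are
\begin{equation}\label{eq:deck}
x_{jk}\,f_{jk},\qquad t_{jkl}\,f_{jk}f_{kl}f_{jl}^{-1}
\qquad(f_{jk}\in F,\ f_{jj}=1).
\end{equation}
Since $Z=FT$, we may take $f_{0k}=1$ and choose the other $f_{kl}$ to bring
all $t_{0kl}$, hence all $t_{jkl}$, into $T$. So $\pi$ is onto. It has a
smooth local section through every point, because $K\to i(G)$ is a covering
and $T$ is open in $Z$. By~\eqref{eq:deck}, its fibers are the cosets of the
fiber through the unit, which is a finite subgroup
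$R_p\subset D_p\times Y_p$. Thus $\pi^*$ identifies the forms on $\tN_p$ with
the $R_p$-invariant forms on $D_p\times Y_p$.

The groups $R_p$ form a simplicial group. Its face maps are surjective
homomorphisms, being split by the degeneracies. Hence averaging over $R_p$
commutes with pullback along the face maps, as well as with the de Rham
differential. It is a cochain map left inverse to $\pi^*$.
\end{proof}

\begin{theorem}\label{th:discrete}
Under the assumptions of this section, there is a spectral sequence of graded
commutative algebras
\[
E_2^{p,q}=H^p\big(C,S(\ft^*[3])^q\big)\Longrightarrow H^{p+q}([G\to H]).
\]
It degenerates at $E_2$, and $H^\com([G\to H])\cong E_2$ as graded algebras.
\end{theorem}

\begin{proof}
For a nonnegatively graded dg algebra $B$ with an action of $C$, let $\cC(B)$
be the dg algebra of group cochains of $C$ with values in $B$. By (A), the
functor $\cC$ preserves quasi-isomorphisms. Since $\tN_p\cong C\times N_p$,
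the $C$-module $\Omega^k(\tN_p)$ is coinduced from the trivial subgroup. Its
invariants are $\Omega^k(N_p)$ and its higher cohomology
vanishes~\cite[III.6]{Bro}. By (A) and Propositions~\ref{pr:torus}
and~\ref{pr:phi}, we get quasi-isomorphisms of dg algebras
\[
\Ot(N)\longrightarrow\cC\big(\Ot(\tN)\big)\longleftarrow\cC(M)
\longrightarrow\cC\big(S(\ft^*[3])\big).
\]
This gives the isomorphism of algebras. Filter the last three terms by the
degree of group cochains. Their spectral sequences agree from $E_1$ on, and
the last one degenerates at $E_2$ because $S(\ft^*[3])$ has zero differential.
\end{proof}

\section{The case of automorphism $2$-groups}

Let $G$ be a compact Lie group. The identity component $T$ of its center is a
torus with Lie algebra $\ft=\g^G$, and we put $n=\dim T$. The group $\Inn(G)$
of inner automorphisms is open in the Lie group $\Aut(G)$ \cite{Iwa,Hoc}. So
every subgroup $H$ of $\Aut(G)$ containing $\Inn(G)$ gives a crossed module
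$G\to H$ whose kernel is the center and whose cokernel $C=H/\Inn(G)$ is
discrete.

\begin{lemma}\label{lm:tau}
This crossed module satisfies $(*)$.
\end{lemma}

\begin{proof}
Identify $T$ with $(S^1)^n$ by characters $\chi_1,\dots,\chi_n$. By the
Peter--Weyl theorem, $\chi_a$ occurs in a finite dimensional unitary
representation of $G$. Its weight space is $G$-stable, since $T$ is central.
Taking multiples of these spaces, we obtain representations $\rho_a$ of a
common dimension $d\ge1$ on which $T$ acts by $\chi_a$. The morphism
$\sigma=(\det\rho_1,\dots,\det\rho_n):G\to T$ restricts to $t\mapsto t^d$.

For $h\in H$, the morphism $g\mapsto\sigma(g^h)(\sigma(g)^h)^{-1}$ is trivial
on $T$. Its differential is a $G$-invariant linear map on $\g$ which vanishes
on $\g^G$, so it is zero by averaging. The morphism therefore factors through
$\pi_0(G)$, and $\tau=\sigma^{|\pi_0(G)|}$ is equivariant.
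\end{proof}

Identify $\Aut(T)$ with $GL(n,\Z)$ through its action on the character lattice
in $\ft^*\cong\R^n$, and let $\Gamma_H\subset GL(n,\Z)$ be the image of $H$.
If $G$ is connected, restriction to $\ft$ identifies $(\g^*)^\g$ with $\ft^*$.

\begin{theorem}\label{th:main}
Let $G$ be a compact Lie group and let $\Inn(G)\subset H\subset\Aut(G)$.
\begin{enumerate}
\item[\rm(a)] There is a spectral sequence of graded commutative algebras
\[
E_2^{p,q}=H^p\big(H/\Inn(G),S(\ft^*[3])^q\big)
\Longrightarrow H^{p+q}([G\to H]),
\]
concentrated in bidegrees $(p,3k)$. It degenerates at $E_2$, and
$H^\com([G\to H])\cong E_2$ as graded algebras.
\item[\rm(b)] Suppose that $G$ is connected and that $H$ has finite index in
$\Aut(G)$, for instance $H=\Aut^+(G)$ or $H=\Aut(G)$. Then $\Gamma_H$ has
finite index in $GL(n,\Z)$, and, compatibly with products,
\[
E_2^{p,q}\cong H^p\big(\Gamma_H,S((\g^*)^\g[3])^q\big).
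\]
Moreover $E_2^{0,0}=\R$, and $E_2^{0,q}=0$ for $q\ne0,3n$. For $n\ge1$, the
term $E_2^{0,3n}$ is $\R$ if $\Gamma_H\subset SL(n,\Z)$, and $0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{th:discrete} and Lemma~\ref{lm:tau}.

For (b), recall that $G=TG'$, where the commutator subgroup $G'$ is
semisimple, so that $T\cap G'$ and $\Out(G')$ are finite. A matrix congruent
to $1$ modulo $|T\cap G'|$ fixes $T\cap G'$ pointwise, and hence extends to
$G$ by the identity of $G'$. So $\Gamma_{\Aut(G)}$ has finite index, and
therefore so does $\Gamma_H$. An automorphism which is trivial on $T$ and
inner on $G'$ is inner, so the kernel of $C\to\Gamma_H$ embeds in $\Out(G')$.
As this kernel is finite and the coefficients are real vector spaces,
inflation identifies the cohomology of $\Gamma_H$ with that of~$C$.

It remains to find the invariants in $\Lambda^k\R^n$. Having finite index,
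$\Gamma_H$ contains, for some $m\ge1$ and all $a\ne b$, the elementary matrix
$e_b\mapsto e_b+me_a$. A vector fixed by this matrix involves no basis
monomial which contains $e_b$ but not $e_a$. If $0<k<n$, this excludes every
monomial. On $\Lambda^n\R^n$ the action is by the determinant.
\end{proof}

\begin{corollary}\label{cor:GX}
Let $G$ be compact and connected. If $\Gamma_{\Aut^+(G)}=SL(n,\Z)$, the
spectral sequence~\eqref{eq:SL} exists. If $\Gamma_{\Aut(G)}=GL(n,\Z)$, the
spectral sequence~\eqref{eq:GL} exists. Each then has all the properties
stated in~\cite[Theorem~7.2]{GX}, and degenerates at $E_2$.\qed
\end{corollary}

The second hypothesis holds for every direct product $T\times G'$ and for the
unitary groups. The first holds for $T\times G'$ when all automorphisms of
$G'$ preserve its orientation. The next two examples show that the hypotheses
cannot be dropped.

\begin{example}\label{ex:U3}
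Let $G=U(3)$, so that $n=1$. The $(-1)$-eigenspace of complex conjugation on
$\mathfrak u(3)$ consists of the purely imaginary symmetric matrices, and has
dimension~$6$. So conjugation lies in $\Aut^+(G)$. It inverts the center,
whence $\Gamma_{\Aut^+(G)}=\{\pm1\}$, and Theorem~\ref{th:main} gives
$H^3([G\to\Aut^+(G)])=0$. Since $SL(1,\Z)$ is trivial, a spectral
sequence~\eqref{eq:SL} would give $H^3=\R$.
\end{example}

\begin{example}\label{ex:level3}
In $U(3)\times U(6)\times U(9)$, let $G'=SU(3)\times SU(6)\times SU(9)$, let
$T$ be the torus of triples of scalars $(a,b,ab)$, and let $G=TG'$. This group
is connected, with $n=2$.

An automorphism of $G$ preserves $T$, and it preserves each simple factor of
$G'$ because their dimensions differ. On the cube roots of unity in the center
of the $j$th factor it acts by an exponent $\varepsilon_j=\pm1$. If
$a^3=b^3=1$, then $(a,b,ab)\in T\cap G'$ is sent to
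$(a^{\varepsilon_1},b^{\varepsilon_2},(ab)^{\varepsilon_3})$. This must lie in
$T$, so $\varepsilon_1=\varepsilon_2=\varepsilon_3$. Thus every automorphism
acts by $\pm1$ on the $3$-torsion of $T$, that is,
\[
\Gamma_{\Aut(G)}\subset\{\pm1\}\times\Gamma(3).
\]
Here $\Gamma(3)\subset SL(2,\Z)$ is the principal congruence subgroup of
level~$3$. It is infinite and torsion free, hence a nontrivial free
group~\cite[I.4]{Ser}. So $\{\pm1\}\times\Gamma(3)$ maps onto $\Z$, and this
map is nonzero on every subgroup of finite index. By Theorem~\ref{th:main}(b),
\[
H^1([G\to H])\ne0
\]
for every $H\supset\Inn(G)$ of finite index in $\Aut(G)$. One can also see
this directly. The resulting homomorphism $H\to\Z$ is a locally constant
function on $N_1=H$. It is a cocycle by~\eqref{eq:nerve}, and it is not a
coboundary since $N_0$ is a point.

On the other hand, $SL(2,\Z)$ and $GL(2,\Z)$ are generated by elements of
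finite order, so the left sides of~\eqref{eq:SL} and~\eqref{eq:GL} vanish in
total degree~$1$. Neither spectral sequence exists for this $G$, even if
$\Aut^+(G)$ is redefined using the orientation of $T$.
\end{example}

\begin{remark}
Let $L$ be $SL(n,\Z)$ or $GL(n,\Z)$, and suppose in Theorem~\ref{th:main}(b)
that $\Gamma_H\subset L$. Then the theorem covers every case in which the
original statement for $L$ is true. Indeed, restriction from
$H^p(L,\Lambda^k\R^n)$ to $H^p(\Gamma_H,\Lambda^k\R^n)$ is injective by the
transfer, and these spaces are finite dimensional~\cite{BoSe}. If some
spectral sequence with the former groups as $E_2$-term converges to
$H^\com([G\to H])$, a count of dimensions forces restriction to be bijective.
The spectral sequence of Theorem~\ref{th:main} then has that $E_2$-term.
\end{remark}

\end{document}
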